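# Surface groups on the interval via iterated commutators

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, elementary proof of a theorem of Marquis and Souto: the genus 2 surface group acts faithfully by $C^\infty$ diffeomorphisms of $[0,1]$, infinitely tangent to the identity at the endpoints, with no interior global fixed point, with a dense orbit, and with only countably many points having nontrivial stabiliser.

## 1. Introduction

Let $G=\mathrm{Diff}([0,1])$ be the group of $C^\infty$ diffeomorphisms of $\mathbb R$ that are the identity outside $(0,1)$. Let $\Gamma$ be the fundamental group of the closed orientable surface of genus 2.

**Theorem.** *There is an injective homomorphism $\rho:\Gamma\to G$ whose action on $(0,1)$ has the following properties.*

1. *There is no global fixed point.*
2. *Every orbit but one is dense. In particular, the action is topologically transitive.*
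3. *Only countably many points have nontrivial stabiliser.*

*The images of the standard generators can be taken arbitrarily $C^\infty$-close to the identity.*

### Previous results

With "some orbit is dense" in place of (2), this is the theorem of Marquis and Souto [MS]. Theirs is the only proof I know of. They use hyperbolic geometry and surgery on curves to build an infinite tower of cyclic covers of the surface. Each cover is dual to a simple closed curve, and the fundamental groups of the covers have trivial intersection. They then perturb a foliation once for each level of the tower, and obtain $\rho$ as a limit of holonomy representations.

Embeddings $\Gamma\to G$ with many global fixed points were known earlier from the work of Baik, Kim and Koberda [BKK]. The usual way of embedding surface groups combines Baumslag's lemma with twisting along centralisers. It works in many locally compact groups (Breuillard, Gelander, Souto and Storm [BGSS]) and for analytic germs (Cantat, Cerveau, Guirardel and Souto [CCGS]). As explained in [MS], it does not readily apply to $G$, whose elements need not lie in flows.

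### What is new

The contribution is a simpler proof, which also gives the sharper statement (2). It rests on one identity. Write $[x,y]=xyx^{-1}y^{-1}$. If $\beta=[u,v]$, then for every $e$,

$$
[\beta,e]^{-1}\,\beta\;=\;e\beta e^{-1}\;=\;[\,eue^{-1},\,eve^{-1}\,]. \tag{$*$}
$$

Take $e$ generic and close to the identity. Then $[\beta,e]$ is again a commutator, and it is as close to the identity as we wish. It differs from $\beta$ by the commutator of two elements that are freely independent of everything chosen before. Iterating $(*)$ therefore embeds the fundamental group of a single infinite cyclic cover of the surface, one handle at a time, with generators tending rapidly to the identity. Placing these generators side by side on consecutive intervals gives $\rho$.

The proof needs no tower of covers, hyperbolic geometry, foliations, limit of representations, or residual property of $\Gamma$. Beyond basic analysis, it uses only Baire's theorem and normal forms in free products.

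Several ingredients are classical. Lemma 1 adapts the standard proof that generic homeomorphisms generate a free group (see [G2], [KK]). Iterated commutators are a familiar source of small elements, going back to Zassenhaus and, for diffeomorphisms, to Ghys [G1]. Section 4 uses Magnus's rewriting of a one-relator group [M] and the usual action of a wreath product on an interval. No result from these references is assumed.

### Notation

Put $\|f\|_k=\max_{0\le j\le k}\sup|f^{(j)}|$. The distances $\|f-g\|_k$ define the $C^\infty$ topology, in which $G$ is a topological group. A family of elements is *free* if it satisfies no nontrivial reduced relation.

Let $A\subset G$ be the subgroup of elements that are real-analytic on $(0,1)$. A nonzero analytic function has isolated zeros, so

$$
\text{every } f\in A\setminus\{\mathrm{id}\}\text{ has at most countably many fixed points in }(0,1). \tag{F}
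$$

## 2. Small generic elements

**Lemma 1.** *Let $H\subset A$ be a countable subgroup and $V\subset G$ an open neighbourhood of $\mathrm{id}$. There is $e\in A\cap V$, with $e(x)>x$ on $(0,1)$, such that $\langle H,e\rangle=H*\langle e\rangle$.*

*Proof.* Let $\theta(x)=\exp\bigl(-1/(x(1-x))\bigr)$ on $(0,1)$. Let $B$ be the real Banach space of bounded holomorphic functions on the disc $|z|<2$ that are real on $(-2,2)$. For $p\in B$, let $e_p=\mathrm{id}+\theta p$ on $(0,1)$ and $e_p=\mathrm{id}$ elsewhere. By Cauchy's estimates, $p\mapsto e_p$ is continuous for the $C^\infty$ topology. Hence

$$U=\{p\in B:\ p>0\text{ on }[0,1],\ e_p\in V\}$$

is open. It contains all small positive constants.

For $w\in H*\langle t\rangle$, where $\langle t\rangle\cong\mathbb Z$, the set $Z_w=\{p\in U: w(e_p)=\mathrm{id}\}$ is closed in $U$. By Baire's theorem, it suffices to show that $Z_w$ has empty interior whenever $w\neq1$.

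Suppose not, and take a counterexample $w=s_l\cdots s_1$, with letters $s_i\in H\cup\{t,t^{-1}\}$ and with $l$ least possible. Some letter is $t^{\pm1}$, since otherwise $Z_w$ is empty. Inverting or cyclically permuting $w$ does not change $Z_w$, so we may assume that $s_l=t$.

By minimality, every nonempty proper subword $v$ of $w$ is nontrivial and has $Z_v$ nowhere dense. Choose $p$ in the interior of $Z_w$ and outside these finitely many sets $Z_v$. For $x_0\in(0,1)$, put $x_i=s_i(x_{i-1})$, where $t$ acts as $e_p$. By (F), we can choose $x_0$ so that $x_0,\dots,x_{l-1}$ are distinct. Since $p\in Z_w$, we have $x_l=x_0$.

Now replace $p$ by $p+\tau q$, where $\tau\ne0$ is small and

$$q(x)=\prod_{0\le i\le l-2}(x-x_i).$$

This preserves the values of $e_p$ at $x_0,\dots,x_{l-2}$, and so it preserves each equation $x_i=s_i(x_{i-1})$ with $i<l$:

- If $s_i\in H$, the equation does not involve $p$.
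- If $s_i=t$, it reads $e_p(x_{i-1})=x_i$, and $i-1\le l-2$.
- If $s_i=t^{-1}$, it reads $e_p(x_i)=x_{i-1}$. Here $i\le l-2$, since $s_{l-1}\neq t^{-1}$ by minimality.

Therefore

$$w(e_{p+\tau q})(x_0)=e_{p+\tau q}(x_{l-1})=x_0+\tau\,\theta(x_{l-1})\,q(x_{l-1})\neq x_0 .$$

This contradicts the choice of $p$ in the interior of $Z_w$. ∎

## 3. A chain of commutators

**Lemma 2.** *Let $W_0\supset W_1\supset\cdots$ be open neighbourhoods of $\mathrm{id}$ in $G$. There are $\beta_n,\gamma_n,\delta_n\in A\cap W_{|n|}$, for $n\in\mathbb Z$, such that:*

- *(i) $\beta_n^{-1}\beta_{n+1}=[\gamma_n,\delta_n]$ for all $n$;*
- *(ii) the family consisting of $\beta_0$ and all the $\gamma_n,\delta_n$ is free;*
- *(iii) for $n<0$, $\delta_n$ has no fixed point in $(0,1)$.*

*Proof.* For $n\neq0$, let $n'$ be the integer adjacent to $n$ with $|n'|=|n|-1$.

**Construction.** Choose $u_0\in A\cap W_1$ with $u_0\ne\mathrm{id}$. Treat the integers $n$ in the order $0,1,-1,2,-2,\dots$. At step $n$, let $H_n$ be the group generated by $u_0$ and the elements $e_m$ already chosen. Choose $e_n$ by applying Lemma 1 to $H_n$. At step $0$, put $\beta_0=[u_0,e_0]$. At step $n\ne0$, put

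$$
u_n=\beta_{n'},\qquad \beta_n=[u_n,e_n],\qquad \xi_n=e_nu_{n'}e_n^{-1},\qquad \eta_n=e_ne_{n'}e_n^{-1}.
$$

We take $e_n$ so close to $\mathrm{id}$ that

$$
u_n,e_n\in W_{|n|+1},\qquad \beta_n\in W_{|n|+2},\qquad\text{and, if } n\ne0,\quad \xi_n,\eta_n\in W_{|n|}.
$$

This is possible by induction. As $e_n\to\mathrm{id}$, we have $\beta_n\to\mathrm{id}$. For $n\neq 0$, the element $u_n=\beta_{n'}$ already lies in $W_{|n|+1}$, while $\xi_n$ and $\eta_n$ tend to $u_{n'}$ and $e_{n'}$, which lie in the open set $W_{|n|}$.

Finally, set

$$
(\gamma_n,\delta_n)=\begin{cases}(\xi_n,\eta_n)&\text{if } n<0,\\ (\eta_{n+1},\xi_{n+1})&\text{if } n\ge0.\end{cases}
$$

Then $\beta_n,\gamma_n,\delta_n\in A\cap W_{|n|}$.

**Proof of (i).** Identity $(*)$ gives $\beta_m^{-1}\beta_{m'}=[\xi_m,\eta_m]$ for $m\ne0$. If $n<0$, take $m=n$. If $n\ge0$, take $m=n+1$ and invert both sides.

**Proof of (ii).** Inductively, $u_n$ is a nontrivial element of $H_n$, and it has infinite order because $G$ is torsion-free. So the pair $(u_n,e_n)$ is free and $\beta_n\neq\mathrm{id}$.

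Let $n\ne0$. The element $\beta_0$ and the pairs $(\xi_m,\eta_m)$ from earlier steps lie in $H_n$. The new pair $(\xi_n,\eta_n)$ lies in $e_nH_ne_n^{-1}$, and it is free because it is conjugate to $(u_{n'},e_{n'})$. By the normal form in $H_n*\langle e_n\rangle$, the subgroups $H_n$ and $e_nH_ne_n^{-1}$ generate their free product. Thus, starting from $\beta_0$, the family remains free each time a pair is added.

**Proof of (iii).** For $n<0$, the element $\delta_n$ is conjugate in $G$ to $e_{n'}$, which has no fixed point in $(0,1)$. ∎

## 4. Proof of the theorem

### Gluing

Fix $\varepsilon>0$ and an integer $r\ge0$. Choose $T\in G$ with $T(x)>x$ on $(0,1)$ and $\|T-\mathrm{id}\|_r<\varepsilon$. For $n\in\mathbb Z$, put $z_n=T^n(1/2)$ and $I_n=(z_n,z_{n+1})$. The intervals $[z_n,z_{n+1})$ partition $(0,1)$.

Let $h_0:\mathbb R\to\mathbb R$ be the increasing affine map taking $(0,1)$ onto $I_0$, and let $h_n=T^nh_0$. The map $f\mapsto h_nfh_n^{-1}$ is a continuous homomorphism $G\to G$, and its values are the identity outside $I_n$. Hence the sets

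$$
W_k=\bigl\{f\in G:\ \|h_nfh_n^{-1}-\mathrm{id}\|_{k+r}<2^{-k}\varepsilon\ \text{ for all } |n|\le k\bigr\}
$$

are decreasing open neighbourhoods of $\mathrm{id}$. For a sequence $f=(f_n)_{n\in\mathbb Z}$ with $f_n\in W_{|n|}$, define

$$
\hat f=\mathrm{id}+\sum_{n\in\mathbb Z}\bigl(h_nf_nh_n^{-1}-\mathrm{id}\bigr).
$$

The series converges in every norm $\|\cdot\|_k$, so $\hat f$ is smooth on $\mathbb R$. Its derivative equals $(h_nf_nh_n^{-1})'>0$ on $I_n$, and equals $1$ outside $\bigcup_n I_n$. Thus $\hat f\in G$, and $\|\hat f-\mathrm{id}\|_r<3\varepsilon$.

The map $\hat f$ fixes every $z_n$. Since $T^mh_n=h_{n+m}$, conjugation by $T$ shifts the sequence:

$$
T^{-m}\hat f\,T^m=h_n\,f_{n+m}\,h_n^{-1}\quad\text{on } I_n. \tag{S}
$$

### The representation

Use the presentation

$$\Gamma=\langle a,b,c,d\mid b^{-1}a^{-1}ba=[c,d]\rangle .$$

This is the standard one, as the relation says $[b^{-1},a^{-1}][d,c]=1$. Apply Lemma 2 to the sets $W_k$ and define

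$$\rho(a)=T,\qquad\rho(b)=\hat\beta,\qquad\rho(c)=\hat\gamma,\qquad\rho(d)=\hat\delta .$$

By (S), the defining relation on $I_n$ reads $\beta_n^{-1}\beta_{n+1}=[\gamma_n,\delta_n]$, which is (i). Outside $\bigcup_n I_n$, both sides act trivially. So $\rho:\Gamma\to G$ is a homomorphism. Since $\varepsilon$ and $r$ were arbitrary, the generators can be made as close to the identity as desired. Property (1) holds because $T$ has no fixed point in $(0,1)$.

### Faithfulness and stabilisers

Put $b_n=a^{-n}ba^n$, $c_n=a^{-n}ca^n$ and $d_n=a^{-n}da^n$. These elements generate a normal subgroup $N$, and $\Gamma=\langle a\rangle N$. Since $b_n^{-1}b_{n+1}=[c_n,d_n]$, the group $N$ is already generated by $b_0$ and the $c_n,d_n$.

The group $\rho(N)$ fixes every $z_n$, so it preserves $I_0$. For $g\in N$, let $\sigma(g)=h_0^{-1}\rho(g)h_0$ on $(0,1)$, extended by the identity. By (S),

$$\sigma(b_0)=\beta_0,\qquad\sigma(c_n)=\gamma_n,\qquad\sigma(d_n)=\delta_n .$$

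So $\sigma$ is a homomorphism $N\to A$. By (ii), it sends a generating family to a free family, and it is therefore injective.

Now let $g\in\Gamma\setminus\{1\}$.

- Suppose $g\in N$. Then $\rho(g)$ has at most countably many fixed points in each $I_n$, by (F) applied to $\sigma(a^{-n}ga^n)\ne\mathrm{id}$. Its other fixed points in $(0,1)$ are the $z_n$.
- Suppose $g\in a^kN$ with $k\ne0$. Then $\rho(g)$ maps each $[z_n,z_{n+1})$ onto $[z_{n+k},z_{n+k+1})$, so it has no fixed point in $(0,1)$.

In both cases $\rho(g)$ fixes at most countably many points of $(0,1)$. In particular, $\rho$ is injective. Since $\Gamma$ is countable, (3) follows.

### Dense orbits

Let $x\in I_0$ and $n<0$. On $I_0$ we have $\rho(d_n)=h_0\delta_nh_0^{-1}$. This map has no fixed point in $I_0$, by (iii). It moves each point by less than $2^{-|n|}\varepsilon$, because $\delta_n\in W_{|n|}$. The orbit of $x$ under $\langle\rho(d_n)\rangle$ therefore runs from one end of $I_0$ to the other in steps shorter than $2^{-|n|}\varepsilon$.

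Letting $n\to-\infty$ shows that $\rho(N)x$ is dense in $I_0$. Applying the powers of $T$ shows that $\rho(\Gamma)x$ is dense in $(0,1)$. Every orbit in $(0,1)$ other than $\{z_n:n\in\mathbb Z\}$ meets $I_0$, so (2) holds. ∎
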